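\documentclass{amsart}
\usepackage[T1]{fontenc}
\usepackage{amssymb,mathtools,hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\let\epsilon\varepsilon
\let\phi\varphi
\newcommand{\bc}{\mathbf{c}}
\newcommand{\bx}{\mathbf{x}}
\newcommand{\by}{\mathbf{y}}
\newcommand{\bC}{\mathbb{C}}
\newcommand{\bR}{\mathbb{R}}
\newcommand{\bT}{\mathbb{T}}
\newcommand{\bZ}{\mathbb{Z}}
\newcommand{\cA}{\mathcal{A}}
\newcommand{\cD}{\mathcal{D}}
\newcommand{\cE}{\mathcal{E}}
\newcommand{\cR}{\mathcal{R}}
\newcommand{\cZ}{\mathcal{Z}}
\newcommand{\fX}{\mathfrak{X}}
\newcommand{\dual}[1]{\widehat{#1}}
\newcommand{\abs}[1]{\lvert#1\rvert}
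\newcommand{\norm}[1]{\lVert#1\rVert}
\newcommand{\ip}[2]{\langle#1,#2\rangle}
\newcommand{\jD}{\langle D\rangle}
\newcommand{\op}{\mathrm{op}}
\newcommand{\OP}{\mathrm{OP}}
\newcommand{\dif}{\mathop{}\!\mathrm{d}}
\DeclareMathOperator{\Dom}{Dom}
\DeclareMathOperator{\Tr}{Tr}
\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\dv}{div}
\DeclareMathOperator{\supp}{supp}
\DeclareMathOperator{\re}{Re}

\begin{document}

\title[Reconstruction of Connes--Landi deformations]{A reconstruction theorem for Connes--Landi deformations from either regularity or orientability}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We show that a spectral triple with \(\theta\)-commutative algebra that satisfies the order one and finiteness conditions is the Connes--Landi deformation of the spectral triple of an elliptic operator on a closed manifold in each of two cases: when it is regular, and when it satisfies the dimension, absolute continuity and orientability conditions. Neither strong regularity nor antisymmetry of the orientation cycle is needed. In particular, Connes's five conditions of 1996 force the spectrum of a commutative spectral triple to be a manifold, and they still do so if either regularity or orientability is deleted. An example on a pinched \(3\)-torus shows that one cannot delete both.
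\end{abstract}

\maketitle

\section{Introduction}

In 1996, Connes~\cite{Con96} proposed to recognise smooth manifolds amongst commutative spectral triples by a list of conditions, the first five of which are dimension, order one, regularity, orientability, and finiteness with absolute continuity. Following work of Rennie and V\'arilly~\cite{RV}, he proved that these five suffice under two further hypotheses~\cite[Theorem 1.1]{Con13}: the orientation cycle is antisymmetric, and regularity holds in a strong form, for all endomorphisms of the module of smooth vectors. The second hypothesis may be traded for an assumption on spectral multiplicity~\cite[Theorem 1.2]{Con13}; doubts about the original conditions are recorded in~\cite[\S 5.4]{GB}. \'Ca\'ci\'c relaxed the relation between the orientation cycle and the grading~\cite{Ca12}, and then extended the theorem~\cite[Theorem 1.3]{Ca15} to the deformations along compact Abelian group actions introduced by Connes and Landi~\cite{CL}. This extension assumes all five conditions, strong regularity, and an orientation cycle that is invariant, \(\theta\)-antisymmetric and composed of finitely many isotypic elements.

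In this paper, we remove the additional hypotheses, and we show that either one of regularity and orientability can then be omitted altogether, but not both. Our proof does not use Connes's theorem, and it strengthens that theorem when the group is trivial.

Fix a compact Abelian Lie group \(G\), and write \(\bT=\bR/\bZ\) and \(e(t)=e^{2\pi it}\). By a \emph{\(G\)-spectral triple} we mean a spectral triple \((\cA,H,D)\) in which \(\cA\) is a unital Fr\'echet \(\ast\)-algebra with a strongly smooth isometric \(G\)-action, the representation \(L:\cA\to B(H)\) is faithful and continuous, and the action is implemented by a strongly continuous unitary representation \(U\) commuting with \(D\). Regularity is not assumed. We denote the isotypic subspaces by \(\cA_\bx\) and \(H_\bx\) for \(\bx\in\dual G\), and we put
\[
\cE=\textstyle\bigcap_k\Dom D^k,\qquad \jD=(1+D^2)^{1/2},\qquad \delta=[\abs D,\cdot].
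\]
Every \(\theta\in H^2(\dual G,\bT)\) is represented by a bicharacter \(\Theta\), and \(\iota(\theta)(\bx,\by)=\Theta(\bx,\by)-\Theta(\by,\bx)\) depends only on \(\theta\); see~\cite[\S 2.1]{Ca15}.

\begin{definition}[{cf.\ \'Ca\'ci\'c~\cite[Definition 1.1]{Ca15}}]\label{def}
A \(G\)-spectral triple \((\cA,H,D)\) is \emph{weakly \(\theta\)-commutative} if the following three conditions hold.
\begin{enumerate}\setcounter{enumi}{-1}
\item \emph{Order zero}: \(ba=e(\iota(\theta)(\bx,\by))ab\) for \(a\in\cA_\bx\) and \(b\in\cA_\by\). Then \(R(a)\xi=e(\iota(\theta)(\bx,\by))L(a)\xi\), for \(a\in\cA_\bx\) and \(\xi\in H_\by\), defines a right action of \(\cA\) commuting with \(L\).
\item \emph{Order one}: \([[D,L(a)],R(b)]=0\) for all \(a,b\in\cA\).
\item \emph{Finiteness}: \(L(\cA)\) preserves \(\cE\), and the right module \(\cE\) is equivariantly isomorphic to \(q(V\otimes\cA)\), with \(V\) a finite-dimensional unitary representation and \(q\) an invariant orthogonal projection. The resulting Hermitian metric satisfies \(\ip\xi\eta=\tau((\xi,\eta))\) for some invariant continuous linear functional \(\tau\) on \(\cA\).
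\end{enumerate}
We also consider the following optional conditions, where \(p\geq1\) is an integer.
\begin{itemize}
\item[(D)] \emph{Dimension}: The \(n\)th eigenvalue of \(\jD^{-1}\) is \(O(n^{-1/p})\).
\item[(A)] \emph{Absolute continuity}: \(\tau(a)=\Tr_\omega(R(a)\jD^{-p})\) for a Dixmier trace \(\Tr_\omega\).
\item[(O)] \emph{Orientability}: There is a Hochschild \(p\)-cycle \(\bc\) in the completed projective tensor product \(\cA^{\widehat\otimes(p+1)}\) such that \(\pi_D(\bc)\) is self-adjoint, invertible and \(G\)-invariant, where \(\pi_D(a_0\otimes\dots\otimes a_p)=L(a_0)[D,L(a_1)]\cdots[D,L(a_p)]\).
\item[(R)] \emph{Regularity}: \(L(\cA)\) and \([D,L(\cA)]\) lie in \(\bigcap_k\Dom\delta^k\).
\item[(S)] \emph{Strong regularity}: All endomorphisms of the right \(\cA\)-module \(\cE\) lie in \(\bigcap_k\Dom\delta^k\).
\end{itemize}
\end{definition}

As in~\cite[\S 2]{Con13} and~\cite[\S 2.4]{Ca15}, the Hermitian metric is the one inherited from a free module. A \(\theta\)-commutative spectral triple in the sense of~\cite{Ca15} satisfies every condition above. Our main result is the following; the components of a manifold may have different dimensions unless we say otherwise.

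\begin{theorem}\label{main}
Let \((\cA,H,D)\) be weakly \(\theta\)-commutative. Suppose that it satisfies \textup{(R)}, or that it satisfies \textup{(D)} and \textup{(O)}. Then there are a closed smooth \(G\)-manifold \(X\) with an invariant smooth positive density, an equivariant Hermitian vector bundle \(E\to X\), and an invariant essentially self-adjoint first-order differential operator \(D_E\) on \(E\), with an equivariant unitary equivalence
\[
(\cA,H,D)\cong_G(C^\infty(X)_\theta,L^2(X,E),D_E).
\]
Moreover:
\begin{enumerate}
\item Under \textup{(R)}, the operator \(D_E\) is elliptic. It is of Dirac type for an invariant Riemannian metric if and only if \textup{(S)} holds.
\item Under \textup{(D)} and \textup{(O)}, the manifold \(X\) has dimension \(p\) and an invariant orientation. If \textup{(A)} also holds, then \(D_E\) is elliptic.
\end{enumerate}
\end{theorem}

Since (S) implies (R), order zero, order one, finiteness and strong regularity characterise the deformations of Dirac-type operators on all closed Riemannian \(G\)-manifolds, orientable or not. For trivial \(G\), the proof needs no topology on \(\cA\), and we obtain the following.

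\begin{corollary}\label{five}
Let \((\cA,H,D)\) be a spectral triple with commutative algebra satisfying Connes's five conditions in dimension \(p\), as listed in~\cite[\S 2]{Con13}, with the possible exception of one of regularity and orientability. Then \(\cA=C^\infty(X)\) for a closed manifold \(X\), and \(D\) is an elliptic first-order differential operator.
\end{corollary}

The alternative in these statements cannot be avoided.

\begin{theorem}\label{sharp}
For \(G=\bT^2\) and every \(\theta\), there is a weakly \(\theta\)-commutative spectral triple that satisfies \textup{(D)} and \textup{(A)} with \(p=3\), whose algebra is not equivariantly isomorphic to \(C^\infty(X)_\theta\) for any closed \(G\)-manifold \(X\). For \(\theta=0\), the spectrum of its algebra is not a topological manifold, although \([D,a]^2\in\cA\) for all \(a\in\cA\).
\end{theorem}

We begin in \S\ref{sec:deform} by checking that the dequantisation argument of~\cite{Ca15} works under our hypotheses. This reduces everything to commutative algebras.

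Next, in \S\ref{sec:rank}, we prove that the spectrum is a manifold whenever its vector fields have locally constant rank. The strategy of integrating derivations obtained from \([D,\cdot]\) is Connes's, and it is there that he uses strong regularity~\cite[\S\S 5--6]{Con13}. We integrate them by Nirenberg's method of difference quotients~\cite{Nir}, with \(e^{itD}\) in the role of translation. We then show that the measure carried by a leaf is a smooth vector for \(D\), so that leaves are open. This replaces the use of Voiculescu's obstruction in~\cite{Con13}.

In \S\S\ref{sec:orient}--\ref{sec:regular}, we verify the rank condition in the two cases of Theorem~\ref{main}. The orientable case rests on an eigenvalue count and on Gerstenhaber's homotopy for the cup product~\cite{Ger}. The regular case rests on a pointwise heat kernel bound, obtained from a commutator identity of the kind used by Higson~\cite{Hig} for zeta functions.

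Finally, in \S\ref{sec:example}, we prove Theorem~\ref{sharp}. In our example only one Fourier mode crosses the singularity, a phenomenon studied for Laplacians on conic surfaces by Boscain and Prandi~\cite{BP}.

\section{Connes--Landi deformation}\label{sec:deform}

We first recall the construction from~\cite[\S\S 2--3]{Ca15}, which follows Rieffel~\cite{Rie} and Yamashita~\cite{Ya}. Every \(a\in\cA\) is the sum of its isotypic components \(\hat a(\bx)\), and \(a\mapsto\sum_\bx\nu(\hat a(\bx))\) is a continuous seminorm whenever \(\nu\) is. Hence a continuous multilinear map on \(\cA\) remains well defined and continuous if its values on isotypic elements are multiplied by phases or, for operator-valued maps, by unitaries \(U_t\) depending on the degrees. Given a bicharacter \(\Theta\), this defines \(\cA_\Theta\) and its actions by
\begin{gather*}
a\star_\Theta b=e(-\Theta(\bx,\by))ab,\qquad a^{\ast_\Theta}=e(-\Theta(\bx,\bx))a^\ast,\\
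L_\Theta(a)=L(a)U_{-\Theta(\bx,\cdot)},\qquad R_\Theta(a)=R(a)U_{-\Theta(\cdot,\bx)},
\end{gather*}
for \(a\in\cA_\bx\) and \(b\in\cA_\by\). Deformation by \(-\Theta\) undoes deformation by \(\Theta\). We write \(\cA_\theta\) for \(\cA_\Theta\) when \(\Theta\) represents \(\theta\).

\begin{proposition}[{cf.\ \'Ca\'ci\'c~\cite[Theorem 1.2]{Ca15}}]\label{deform}
If \((\cA,H,D)\) is weakly \(\theta\)-commutative, then \((\cA_\Theta,H,D)\) is weakly \((\theta+[\Theta])\)-commutative, and it inherits each of \textup{(D)}, \textup{(A)}, \textup{(O)}, \textup{(R)} and \textup{(S)} separately.
\end{proposition}

\begin{proof}
By the closed graph theorem, the maps \(a\mapsto[D,L(a)]\in B(H)\) and \(L:\cA\times\cE\to\cE\) are continuous. Under (R), so are \(a\mapsto\delta^k(L(a))\) and \(a\mapsto\delta^k([D,L(a)])\). Since \(U\) commutes with \(D\), the deformed maps have the same properties. Order zero and order one are immediate on isotypic elements, and (D) is unchanged.

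The isomorphism \(q(V\otimes\cA)\to\cE\) is continuous, hence topological, so Fourier series in \(\cE\) behave as in \(\cA\). Such a presentation of a Hermitian module amounts to a choice of isotypic vectors \(\eta_j\) with \(\xi=\sum_jR((\eta_j,\xi))\eta_j\) for all \(\xi\). Put
\[
(\xi,\eta)_\Theta=e(\Theta(\bx,\by-\bx))(\xi,\eta),\qquad\xi\in\cE_\bx,\ \eta\in\cE_\by.
\]
This form is Hermitian and \(\cA_\Theta\)-linear in \(\eta\), and the phases cancel in \(R_\Theta((\eta_j,\xi)_\Theta)\eta_j\). Thus the same \(\eta_j\) present the deformed module. The two metrics have the same invariant part, \(R_\Theta=R\) on \(\cA_0\), and both \(\tau\) and \(\Tr_\omega(\,\cdot\,\jD^{-p})\) vanish on isotypic elements of non-zero degree. Hence finiteness and (A) are preserved.

The operators \(\xi\mapsto R((\eta',\xi))\eta\) span the endomorphisms of \(\cE\). Under (S) they depend continuously on \(\eta,\eta'\) in \(\bigcap_k\Dom\delta^k\), again by the closed graph theorem. For \(\eta\in\cE_\bx\) and \(\eta'\in\cE_\by\), deformation multiplies this operator by a phase and by \(U_{\Theta(\by-\bx,\cdot)}\). Hence (S) is preserved.

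Under (O), we may average \(\bc\) over \(G\) without changing \(\pi_D(\bc)\). As in~\cite[\S 4.2]{Ca15}, let \(\Theta_\ast\) multiply \(\cA_{\bx_0}\otimes\dots\otimes\cA_{\bx_p}\) by \(e(\sum_{i<j}\Theta(\bx_i,\bx_j))\). This map is continuous on the completed tensor product. On tensors with \(\sum_i\bx_i=0\), it intertwines the undeformed and deformed maps \(\pi_D\), and likewise each face of the Hochschild boundary. For the last face, this uses \(\sum_{i<p}(\Theta(\bx_i,\bx_p)-\Theta(\bx_p,\bx_i))=0\). Such tensors span a dense subspace of the invariant chains, so \(\Theta_\ast\bc\) is an invariant cycle represented by the same operator.
\end{proof}

\section{Commutative spectral triples of locally constant rank}\label{sec:rank}

From now until \S\ref{ssec:end}, we forget the group. Thus \(\cA\subset B(H)\) is a commutative unital \(\ast\)-algebra, order one holds, \(\cE=q\cA^n\) for a projection \(q\in M_n(\cA)\), and \(\ip\xi\eta=\tau((\xi,\eta))\) for a linear functional \(\tau\). No topology on \(\cA\) is assumed. Inner products are linear in the second variable, and \(H^s\) is the Sobolev space with norm \(\norm\xi_s=\norm{\jD^s\xi}\).

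\subsection{Analytic preliminaries}

The basic facts of~\cite[\S 2]{Con13} hold without regularity, as we now check. Let \(X\) be the spectrum of the norm closure of \(\cA\), let \(E\to X\) be the range of \(q\), and let \(\eta_1,\dots,\eta_n\) be the columns of \(q\). The function \(\tr q=\sum_k(\eta_k,\eta_k)\) is integer-valued and, by faithfulness, nowhere zero; its inverse is therefore a polynomial in \(\tr q\). The formula \(\tau(f)=\sum_k\ip{\eta_k}{f(\tr q)^{-1}\eta_k}\) shows that \(\tau\) is given by a positive measure \(\lambda\). Then \(H=L^2(X,E;\lambda)\), the measure \(\lambda\) has full support, and
\begin{equation}\label{member}
\cA=\{f\in L^2(\lambda): f\eta_1,\dots,f\eta_n\in\cE\}.
\end{equation}
This realises \(\cA\) as a closed subspace of \(\cE^n\), hence as a separable Fr\'echet space. By the closed graph theorem, the algebra and module operations and the inclusions \(\cA\subset C(X)\) and \(\cE\subset\cA^n\) are continuous. In particular, \(X\) is metrisable, and for some even integer \(s_0>0\),
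\begin{equation}\label{sobolev}
\sup\nolimits_X\abs\xi\leq C\norm\xi_{s_0},\qquad\xi\in\cE.
\end{equation}

By order one, \(f\mapsto[D,f]\) is a derivation with values in \(qM_n(\cA)q\). So if \(a=(a_1,\dots,a_k)\) is a tuple of real elements of \(\cA\), \(F\) is a polynomial and \(\xi\in\cE\), then
\begin{equation}\label{chain}
D^m(F(a)\xi)=\sum_{\abs\beta\leq m}(\partial^\beta F)(a)\,\xi_{m,\beta},
\end{equation}
where \(\xi_{m,\beta}\in\cE\) does not depend on \(F\), and \(\abs{\xi_{m,\beta}}\leq C_{m,a}\abs\xi\) pointwise when \(\abs\beta=m\). By polynomial approximation, \(F\mapsto F(a)\) extends continuously to \(C^\infty(\bR^k)\to\cA\), and \eqref{chain} persists. Hence \(\cA\) contains partitions of unity, and neither \(D\) nor any derivation of \(\cA\) enlarges supports.

We shall use the following form of the commutator theorem.

\begin{lemma}[{Nelson, Faris--Lavine~\cite{FL}}]\label{nelson}
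Let \(\Lambda\geq1\) be self-adjoint, and let \(T\) be a symmetric operator mapping \(\mathcal F=\bigcap_k\Dom\Lambda^k\) to itself, with \(\norm{T\xi}\leq C\norm{\Lambda\xi}\) and \(\norm{[\Lambda^k,T]\xi}\leq C_k\norm{\Lambda^k\xi}\) for all \(k\). Then \(T\) is essentially self-adjoint, and for \(\xi\in\mathcal F\) the map \(t\mapsto e^{itT}\xi\) is smooth into \(\mathcal F\), with \(\norm{\Lambda^ke^{itT}\xi}\leq e^{C_k\abs t}\norm{\Lambda^k\xi}\).
\end{lemma}

\begin{proof}
For \(N=\Lambda^{2k}\) we have \(\pm i[N,T]\leq2C_kN\) as forms, so \(T\) is essentially self-adjoint by~\cite[Theorem X.37]{RS}. The bounded operator \(N_\epsilon=N(1+\epsilon N)^{-1}\) obeys the same inequality, since \([N_\epsilon,T]=(1+\epsilon N)^{-1}[N,T](1+\epsilon N)^{-1}\). Apply Gr\"onwall's inequality to \(\ip{e^{itT}\xi}{N_\epsilon e^{itT}\xi}\) and let \(\epsilon\to0\) to get the bound. Smoothness follows by interpolation.
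\end{proof}

\subsection{Vector fields and fibre measures}

\begin{definition}
A \emph{vector field} is a \(\ast\)-derivation \(Z\) of \(\cA\) for which there is \(\dv Z\in\cA\) with \(\int Zf\dif\lambda=-\int f\dv Z\dif\lambda\) for all \(f\in\cA\). We write \(\fX\) for the space of vector fields. The \emph{rank} \(r(x)\leq\infty\) at \(x\in X\) is the dimension of the space of functionals \(f\mapsto(Zf)(x)\), \(Z\in\fX\).
\end{definition}

The space \(\fX\) is a Lie algebra and a module over the real part of \(\cA\). Each \(Z\in\fX\) has the formal adjoint \(Z^\ast=-Z-\dv Z\); it is therefore continuous on \(\cA\) and obeys the chain rule. Let \(\cD^m\) be the \(\cA\)-span of the products of at most \(m\) vector fields. It is stable under formal adjoints, and \([\cD^k,\cD^m]\subset\cD^{k+m-1}\). These operators act by transposition on the antidual of \(\cA\), which contains \(L^2(\lambda)\).

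For \(\xi,\eta\in\cE\), the derivation \(f\mapsto(\xi,[D,f]\eta)\) lies in \(\fX+i\fX\), because
\begin{equation}\label{horizontal}
\int(\xi,[D,f]\eta)\dif\lambda=\int f\,\bigl((D\xi,\eta)-(\xi,D\eta)\bigr)\dif\lambda.
\end{equation}
Consequently, the operator \(\tilde D=D\oplus0\) on \(\cA^n=\cE\oplus(1-q)\cA^n\) is a matrix with entries \(D_{jk}\in\cD^1\), namely \(D_{jk}f=(\eta_j,D(f\eta_k))\).

Call a real tuple \(a=(a_1,\dots,a_k)\) \emph{independent} on an open set \(\Omega\) if there are \(Y_i\in\fX\) with \(Y_ia_j=\delta_{ij}\) on \(\Omega\). If \(Z_i\in\fX\) and the matrix \((Z_ia_j)(x)\) is invertible, then \(a\) is independent near \(x\), by smooth functional calculus. Thus \(r(x)\geq k\) if and only if some \(k\)-tuple is independent near \(x\).

\begin{lemma}[{cf.\ Malliavin~\cite{Mal}}]\label{fibre}
Let \(a\) be independent on \(\Omega\). There are Radon measures \(\lambda_t\) on \(\Omega\), for \(t\in\bR^k\), with \(\lambda_t\) carried by \(a^{-1}(t)\), such that for every \(f\in\cA\) supported in \(\Omega\), the function \(t\mapsto\lambda_t(f)\) is smooth and is the Lebesgue density of \(a_\ast(f\lambda)\).
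\end{lemma}

\begin{proof}
We have \(iv_j\int e^{iv\cdot a}f\dif\lambda=\int e^{iv\cdot a}Y_j^\ast f\dif\lambda\) for \(v\in\bR^k\). By iteration, the Fourier transform of \(a_\ast(f\lambda)\) decays rapidly, so this measure has a smooth density. Its value at \(t\) is a positive functional of \(f\) that vanishes if \(t\notin a(\supp f)\).
\end{proof}

\subsection{A criterion for smoothness}

\begin{theorem}\label{criterion}
Suppose that \(r\) is finite and locally constant. Then \(X\) is a closed smooth manifold of local dimension \(r\), \(\cA=C^\infty(X)\), \(\lambda\) is a smooth positive density, \(\cE=C^\infty(X,E)\), and \(D\) is a first-order differential operator.
\end{theorem}

We assume the hypothesis for the rest of this section. Each point has a neighbourhood \(\Omega\) on which \(r\) is a constant \(l\) and some \(l\)-tuple \(a\) is independent. Then
\begin{equation}\label{span}
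Zf=\sum_{j=1}^l(Za_j)Y_jf\quad\text{on }\Omega,\qquad Z\in\fX,\ f\in\cA.
\end{equation}
By a partition of unity, the module \(\fX\) has finitely many generators \(Z_1,\dots,Z_N\). Put \(\Lambda=1+\sum_jZ_j^\ast Z_j\in\cD^2\).

\begin{lemma}\label{onto}
The operator \(\Lambda\) maps \(\cA\) onto \(\cA\).
\end{lemma}

\begin{proof}
Let \(W\subset L^2(\lambda)\) be the completion of \(\cA\) for \(\ip fg_W=\ip f{\Lambda g}\), and let \(W^\ast\) be its antidual. Then \(\Lambda:W\to W^\ast\) is an isomorphism, and every element of \(\cD^2\) is bounded from \(W\) to \(W^\ast\). Letting \(\Lambda\) act diagonally on columns, we claim that
\begin{equation}\label{gain}
u\in W^n,\quad\tilde D\Lambda u\in(W^\ast)^n\quad\Longrightarrow\quad\tilde Du\in W^n.
\end{equation}
The group \(T_t=e^{it\tilde D}\) acts smoothly on \(\cA^n\), and
\[
\frac{\dif}{\dif t}\ip{T_t\xi}{T_t\eta}_W=\ip{T_t\xi}{i[\Lambda,\tilde D]T_t\eta},\qquad\xi,\eta\in\cA^n.
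\]
The entries of \([\Lambda,\tilde D]\) lie in \(\cD^2\). Hence, for \(\abs t\leq1\), the \(T_t\) are uniformly bounded on \(W^n\), and \(\abs{\ip{\xi}{T_t\eta}_W-\ip{T_{-t}\xi}\eta_W}\leq C\abs t\norm\xi_W\norm\eta_W\). If \(u\) is as in \eqref{gain}, then for \(\xi\in\cA^n\),
\[
\ip\xi{T_tu-u}_W=i\int_0^t\ip{T_{-s}\xi}{\tilde D\Lambda u}\dif s+O(\abs t\norm\xi_W)=O(\abs t\norm\xi_W).
\]
So \((T_tu-u)/t\) is bounded in \(W^n\). It tends to \(i\tilde Du\) when tested against \(\cA^n\), which proves \eqref{gain}.

Now let \(f\in\cA\) and \(u=\Lambda^{-1}f\in W\). We show that \(Pu\in W\) for every word \(P\) in the \(D_{jk}\). Suppose this holds for words of length at most \(m\), and let \(P\) have length \(m\). Since \([\cD^1,\cD^2]\subset\cD^2\), moving all letters to the right expresses \(D_{jk}\Lambda P-D_{jk}P\Lambda\) as a sum of terms \(BP'\), with \(B\in\cD^2\) and \(P'\) a word of length at most \(m\). Thus \(D_{jk}\Lambda Pu\in W^\ast\) for all \(j,k\). Applying \eqref{gain} to the column with \(Pu\) in position \(k\) and zeros elsewhere gives \(D_{jk}Pu\in W\), completing the induction.

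In particular, \(\abs{\ip{D^m\xi}{u\eta_k}}\leq C_m\norm\xi\) for all \(m\) and \(\xi\in\cE\). Hence \(u\eta_k\in\cE\), and \(u\in\cA\) by \eqref{member}.
\end{proof}

\begin{lemma}\label{flow}
Every \(Z\in\fX\) generates a smooth one-parameter group of \(\ast\)-automorphisms of \(\cA\).
\end{lemma}

\begin{proof}
By Lemma~\ref{onto}, \(\Lambda\) is essentially self-adjoint and \(\cA\) is a core for every power of its closure. Let \(\abs f_m^2=\sum_I\norm{Z_If}^2\), summed over the words \(Z_I\) of length at most \(m\) in the generators. As \(\sum_IZ_I^\ast Z_I-\Lambda^m\in\cD^{2m-1}\), integration by parts gives
\[
\abs f_m^2\leq\ip f{\Lambda^mf}+C\abs f_m\abs f_{m-1}.
\]
By induction, \(\abs f_m^2\leq C_m\ip f{\Lambda^mf}\), so \(\cD^{2k}\) maps \(\Dom\Lambda^k\) boundedly to \(L^2(\lambda)\). As at the end of the previous proof, it follows that \(\bigcap_k\Dom\Lambda^k=\cA\). The two Fr\'echet topologies agree by the closed graph theorem.

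Since \([\Lambda^k,\cD^1]\subset\cD^{2k}\), Lemma~\ref{nelson} applies to \(-i(Z+\frac12\dv Z)\). Multiplication by \(\dv Z\) is bounded on each \(\Dom\Lambda^k\), so the Dyson series yields a smooth, locally equicontinuous group \(\Phi_t\) on \(\cA\) with generator \(Z\). Both \(\Phi_{-t}(\Phi_tf\cdot\Phi_tg)\) and \(\Phi_{-t}((\Phi_tf)^\ast)\) have derivative zero, so each \(\Phi_t\) is a \(\ast\)-automorphism.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{criterion}]
Fix \(x_0\in X\), and take \(\Omega\), \(a\) and \(Y_j\) as in \eqref{span}, with \(a(x_0)=0\). Let \(\Phi^j_t\) be the group generated by \(Y_j\); it induces a continuous flow on \(X\). Define a continuous map \(\phi:\bR^l\to X\) by
\[
f(\phi(t))=(\Phi^1_{t_1}\cdots\Phi^l_{t_l}f)(x_0),\qquad f\in\cA.
\]
By \eqref{span}, \([Y_j,Y_i]\) vanishes on \(\Omega\). Hence \([Y_j,\Phi^i_t]f=\int_0^t\Phi^i_{t-s}[Y_j,Y_i]\Phi^i_sf\dif s\) vanishes on any given compact subset of \(\Omega\), for all \(f\), once \(t\) is small. On a small ball \(B\) about \(0\), with \(\phi(B)\subset\Omega\), we therefore have
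\begin{equation}\label{leaf}
\partial_j(f\circ\phi)=(Y_jf)\circ\phi,\qquad a(\phi(t))=t.
\end{equation}

We claim that \(\phi(B)\) is a neighbourhood of \(x_0\). Let \(0\leq\chi\in C_c^\infty(B)\) equal \(1\) on a smaller ball \(B'\) about \(0\), and put \(\nu=\phi_\ast(\chi\dif t)\). By \eqref{span}, \eqref{leaf} and integration by parts in \(B\), we have \(\abs{\int Pf\dif\nu}\leq C_P\sup\abs f\) for every \(P\in\cD^m\). So \eqref{sobolev} gives
\[
\Bigl\lvert\int(D^m\xi,\eta_k)\dif\nu\Bigr\rvert\leq C_m\norm\xi_{s_0},\qquad\xi\in\cE,
\]
with \(s_0\) independent of \(m\). Expanding in eigenvectors of \(D\), we find \(\zeta_k\in\cE\) with \(\int(\xi,\eta_k)\dif\nu=\ip\xi{\zeta_k}\) for all \(\xi\in\cE\). It follows that
\[
\nu=g\lambda,\qquad g=(\tr q)^{-1}\textstyle\sum_k(\eta_k,\zeta_k)\in\cA.
\]
Since \(\lambda\) has full support, \(g\) vanishes outside \(\phi(B)\). If \(f\) is supported in \(\Omega'=\Omega\cap a^{-1}(B')\), then \(\int Y_jf\dif\nu=0\); hence \(Y_jg=-g\dv Y_j\) on \(\Omega'\). Thus \(g\circ\phi\) solves a linear differential equation along each line in \(B'\). It is not identically zero there, because \(\nu(\phi(B'))>0\), so it has no zeros in \(B'\). Consequently \(\phi(B')=\Omega'\cap\{g\neq0\}\) is open, as claimed.

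So \(a:\phi(B')\to B'\) is a chart in which all elements of \(\cA\) are smooth and \(\lambda=(g\circ\phi)^{-1}\dif t\). These charts are compatible, since their components belong to \(\cA\). Functional calculus and partitions of unity give \(C^\infty(X)\subset\cA\). The remaining assertions follow from \(\cE=q\cA^n\) and \(D_{jk}\in\cD^1\).
\end{proof}

\section{Orientable spectral triples}\label{sec:orient}

We now show that the dimension and orientability conditions bound the rank from opposite sides.

\begin{lemma}\label{upper}
Under \textup{(D)}, we have \(r\leq p\) everywhere.
\end{lemma}

\begin{proof}
Let a \(k\)-tuple \(a\) be independent on \(\Omega\neq\varnothing\), and let \(0\neq\xi\in\cE\) be supported in \(\Omega\). By Lemma~\ref{fibre}, \(\lambda_t(\abs\xi^2)\) is bounded below by a positive constant on some open cube \(K\). By \eqref{chain},
\[
\norm{F(a)\xi}\geq c\norm F_{L^2},\qquad\norm{D(F(a)\xi)}\leq C(\norm F_{L^2}+\norm{\nabla F}_{L^2}),\qquad F\in C_c^\infty(K).
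\]
Comparing with the Dirichlet Laplacian of \(K\) by the min-max principle, we see that \(\abs D\) has at least \(c'\kappa^k\) eigenvalues below \(\kappa\) for large \(\kappa\). Hence \(k\leq p\).
\end{proof}

For a chain \(\bc\in\cA^{\widehat\otimes(p+1)}\) and \(Z_1,\dots,Z_p\in\fX+i\fX\), let \(\bc(Z_1,\dots,Z_p)\in\cA\) be the value on \(\bc\) of the continuous cochain \(a_0(Z_1a_1)\cdots(Z_pa_p)\).

\begin{lemma}[{cf.\ Gerstenhaber~\cite{Ger}}]\label{alternating}
If \(\bc\) is a Hochschild cycle, then \(\bc(Z_1,\dots,Z_p)\) is alternating in \(Z_1,\dots,Z_p\).
\end{lemma}

\begin{proof}
For \(1\leq j<p\), consider the \((p-1)\)-cochain
\[
\psi=a_0(Z_1a_1)\cdots(Z_{j-1}a_{j-1})\,(Z_jZ_{j+1}a_j)\,(Z_{j+2}a_{j+1})\cdots(Z_pa_{p-1}).
\]
If \(b\) is the Hochschild boundary, then the Leibniz rule gives
\[
0=(-1)^j\psi(b\bc)=\bc(\dots,Z_j,Z_{j+1},\dots)+\bc(\dots,Z_{j+1},Z_j,\dots).\qedhere
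\]
\end{proof}

\begin{proposition}\label{orientable}
Under \textup{(D)} and \textup{(O)}, we have \(r=p\), so that Theorem~\ref{criterion} applies, and \(\bc\) orients \(X\). If \textup{(A)} also holds, then \(D\) is elliptic.
\end{proposition}

\begin{proof}
By \eqref{horizontal}, every matrix entry of \(\pi_D(\bc)\in qM_n(\cA)q\) is a finite sum of functions \(\bc(Z_1,\dots,Z_p)\). Since \(\pi_D(\bc)\) is invertible and \(\lambda\) has full support, at each \(x\) one of these functions is non-zero. Its value at \(x\) is alternating and depends only on the functionals \(f\mapsto(Z_jf)(x)\). Hence \(r(x)\geq p\), and \(r=p\) by Lemma~\ref{upper}.

Thus \(X\) is a \(p\)-manifold, on which \(\bc\) defines a nowhere vanishing complex \(p\)-form, locally \(h\dif x_1\wedge\dots\wedge\dif x_p\). Locally, \(\pi_D(\bc)\) is \(h\) times the alternating sum of the products of the \([D,x_j]\). This sum is self-adjoint or skew-adjoint, according to \(p\) alone. Hence the form is everywhere real or everywhere imaginary, and it orients \(X\).

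Now assume (A). Choose a Riemannian metric with density \(\lambda\) and a Laplace-type operator \(\Delta_E\geq0\) on \(E\). Let \(\sigma(x,v)\) be the Hermitian principal symbol of \(D\). For \(\epsilon>0\), the operator \(A_\epsilon=(1+D^2+\epsilon\Delta_E)^{-1/2}\) is classical pseudodifferential of order \(-1\), and \(A_\epsilon\leq\jD^{-1}\) by operator monotonicity. Let \(0\leq f\in\cA\). By Araki's inequality~\cite{Ara}, the partial sums of the eigenvalues of \((f\jD^{-1}f)^p\) are at most those of \(f^p\jD^{-p}f^p\). Together with Connes's trace theorem~\cite{Con88}, this gives
\[
\int f^{2p}\dif\lambda\geq\Tr_\omega\bigl((fA_\epsilon f)^p\bigr)=c_p\int_Xf^{2p}\int_{\abs v=1}\tr\,(\sigma(x,v)^2+\epsilon)^{-p/2}\dif v\dif\lambda,
\]
with \(c_p>0\). So the inner integral is at most \(1/c_p\) for all \(x\) and \(\epsilon\). If \(\sigma(x,v_0)\) were singular for a unit covector \(v_0\), the least singular value of \(\sigma(x,v)\) would be \(O(\abs{v-v_0})\). The set \(\abs{v-v_0}\leq\epsilon^{1/2}\) would then contribute at least \(c\epsilon^{(p-1)/2}\epsilon^{-p/2}\), which is unbounded as \(\epsilon\to0\). Hence \(D\) is elliptic.
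\end{proof}

\section{Regular spectral triples}\label{sec:regular}

We turn to the other half of Theorem~\ref{main}. Throughout \S\S\ref{ssec:local}--\ref{ssec:transport} we assume (R), and none of the other optional conditions.

\begin{theorem}\label{regular}
Under \textup{(R)}, the rank is finite and locally constant, so that Theorem~\ref{criterion} applies, and \(D\) is elliptic.
\end{theorem}

The difficulty is that the square of the symbol need not be scalar, and its eigenspaces might detect different directions in \(X\). We select one eigenspace at one point \(x_0\), and choose functions \(a\) for the directions it detects. We show that the fibre measure of \(a\) through \(x_0\) is locally concentrated at \(x_0\), and then transport this information to nearby fibres.

\subsection{A local splitting of \texorpdfstring{\(D\)}{D}}\label{ssec:local}

Put \(\Delta=D^2\). Let \(\op^m\) consist of the operators on \(\cE\) that are bounded \(H^{s+m}\to H^s\) for all real \(s\), and let \(\OP^m\) consist of those whose \(k\)-fold commutator with \(\Delta\) lies in \(\op^{m+k}\) for all \(k\geq0\). Both filtrations are compatible with products and formal adjoints. Clearly \(D\in\OP^1\), and \(\bigcap_k\Dom\delta^k\subset\OP^0\) by~\cite[Appendix B]{CM}. Lemma~\ref{nelson}, with \(\Lambda=1+\Delta\), applies to every symmetric element of \(\OP^1\).

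Let \(\cR\) be the commutant of \(\cA\) in \(\bigcap_k\Dom\delta^k\), and let \(\cZ\supset\cA\) be its centre. Elements of \(\cR\) preserve \(\cE\), so they are endomorphisms of \(E\). Smooth functions of finitely many self-adjoint elements of \(\cZ\) lie in \(\cZ\), by Fourier inversion and the bound \(\norm{\delta^k(e^{itz})}=O(1+\abs t^k)\); see the proof of~\cite[Proposition 2.4]{Con13}. For real \(a,b\in\cA\), define self-adjoint elements of \(\cR\) by
\[
\sigma(a)=i[D,a],\qquad g(a,b)=\tfrac12\{\sigma(a),\sigma(b)\}.
\]

\begin{lemma}[{cf.\ Connes~\cite{Con13}}]\label{central}
We have \(g(a,b)\in\cZ\). Moreover, \([D,z]\in\op^{1/2}\) for all \(z\in\cZ\).
\end{lemma}

\begin{proof}
Let \(T\in\cR\) and \(\xi\in\cE\). Since \([\Delta,T]\in\op^1\), the vector
\[
e^{-ita}[\Delta,T]e^{ita}\xi=[(D+t\sigma(a))^2,T]\xi
\]
has norm \(O(t)\) as \(t\to\infty\). So \([\sigma(a)^2,T]=0\), and we polarise. If \(z\in\cZ\), then \([[D,z],a]=[[D,a],z]=0\), so \([D,z]\) is a matrix over \(\cA\) and is bounded on \(H\). It also lies in \(\op^1\), and interpolation gives the second claim.
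\end{proof}

Fix \(x_0\in X\) and a joint eigenspace \(S\subset E_{x_0}\) of \(\cZ\). It is invariant under each \(\sigma(a)\), and \(g(a,b)\) acts on it by a scalar \(g_0(a,b)\). The form \(g_0\) is positive semidefinite, of finite rank \(l\geq0\). Choose \(g_0\)-orthonormal \(a_1,\dots,a_l\) vanishing at \(x_0\). Since \(\sigma(b)^2=g_0(b,b)\) on \(S\), we have
\begin{equation}\label{symbol}
\sigma(b)=\textstyle\sum_jg_0(a_j,b)\sigma(a_j)\quad\text{on }S.
\end{equation}
If \(\eta\in\cE\) and \(\eta(x_0)\) is a unit vector in \(S\), the vector fields \(b\mapsto\re(\sigma(a_i)\eta,\sigma(b)\eta)\) show that \(a=(a_1,\dots,a_l)\) is independent on a neighbourhood \(\Omega\) of \(x_0\). Let \(\lambda_t\) be its fibre measures; if \(l=0\), then \(\lambda_0=\lambda\vert_\Omega\).

After shrinking \(\Omega\), functional calculus provides self-adjoint \(\Pi,g^{jk}\in\cZ\) such that \(\Pi(x_0)\) is the projection onto \(S\) and, over \(\Omega\),
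\[
\Pi^2=\Pi,\qquad\textstyle\sum_kg^{jk}g(a_k,a_i)\Pi=\delta_{ij}\Pi.
\]
Let \(z=f_0\Pi\), where \(f_0\in\cA\) is real, supported in \(\Omega\), and equal to \(1\) on a neighbourhood \(\Omega_1\) of \(x_0\). Writing \(\re T=\frac12(T+T^\ast)\), define symmetric elements of \(\OP^1\) by
\[
P_j=\tfrac12\{D,\sigma(a_j)\},\qquad M_j=\re\sum_kzg^{jk}P_kz,\qquad Q=zDz-\re\sum_j\sigma(a_j)M_j.
\]
One should think of the \(M_j\) as momenta conjugate to the \(a_j\), and of \(Q\) as the part of \(D\) along the fibres of \(a\). Indeed, \(i[\Delta,a_j]=2P_j\) and \(i[P_j,b]=g(a_j,b)\), so
\[
i[M_j,b]=z^2\sum_kg^{jk}g(a_k,b),\qquad i[Q,b]=z^2\Bigl(\sigma(b)-\sum_{j,k}\sigma(a_j)g^{jk}g(a_k,b)\Bigr).
\]
In particular, using \eqref{symbol} for the last identity,
\begin{equation}\label{ccr}
i[M_j,a_k]=\delta_{jk}z^2,\qquad[Q,a_k]=0,\qquad[Q,b](x_0)=0\quad(b\in\cA).
\end{equation}
Since \([D,P_j]=\frac12[\Delta,\sigma(a_j)]\in\op^1\), Lemma~\ref{central} gives \([D,M_j]\in\op^{3/2}\). Taking the anticommutator of \(D\) with the definition of \(Q\), we obtain
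\begin{equation}\label{split}
\sum_j\{P_j,M_j\}\equiv2\Delta z^2-\{D,Q\}\mod\op^{3/2}.
\end{equation}

For open \(\Omega'\subset\Omega\), let \(\cE(\Omega')\) consist of the \(\xi\in\cE\) supported in \(\Omega'\) with \(\Pi\xi=\xi\).

\begin{lemma}\label{speed}
Let \(T\) be \(Q\) or one of the \(M_j\), and let \(\overline{\Omega''}\subset\Omega'\subset\Omega\). Then \(e^{itT}\cE(\Omega'')\subset\cE(\Omega')\) for all small \(t\).
\end{lemma}

\begin{proof}
Choose a real \(b\in\cA\) equal to \(0\) on \(\Omega''\) and to \(1\) outside \(\Omega'\), and let \(c=\norm{[T,b]}\). For \(\xi\in\cE(\Omega'')\) and \(\kappa>0\), Gr\"onwall's inequality gives \(\norm{e^{\kappa b}e^{itT}\xi}\leq e^{c\kappa\abs t}\norm\xi\). Letting \(\kappa\to\infty\) shows that \(e^{itT}\xi\) is supported in \(\{b\leq c\abs t\}\). It is fixed by \(\Pi\), because \(\Pi T=T\).
\end{proof}

\subsection{The central fibre}

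Choose a neighbourhood \(\Omega_2\) of \(x_0\) and an open interval \(J\ni0\) with \(e^{\pm itQ}\cE(\Omega_2)\subset\cE(\Omega_1)\) for \(t\in J\). Put
\[
F=\Omega_2\cap a^{-1}(0),\qquad T_\chi=\int\chi(t)e^{itQ}\dif t\quad(\chi\in C_c^\infty(J)).
\]
The main estimate says that \(T_\chi\) is smoothing on the fibre \(F\).

\begin{lemma}\label{fibresobolev}
For \(x\in F\) and \(\xi\in\cE(\Omega_2)\), we have \(\abs{(T_\chi\xi)(x)}^2\leq C_\chi\lambda_0(\abs\xi^2)\).
\end{lemma}

\begin{proof}
Given \(x\in F\) and a unit vector \(v\in\Pi E_x\), define \(u_\chi\) by \(\ip{u_\chi}\xi=(v,(T_\chi\xi)(x))\) for \(\xi\in\cE\). All bounds below are uniform in \(x\) and \(v\). By \eqref{sobolev} and Lemma~\ref{nelson}, \(u_\chi\in H^{-s_0}\). Moreover,
\[
a_ju_\chi=0,\qquad Qu_\chi=u_{i\chi'},\qquad zu_\chi=u_\chi.
\]
The first identity follows from \eqref{ccr}. The last holds because evaluation against \(v\) at \(x\) is a weak limit of elements of \(\cE(\Omega_2)\), which \(T_\chi^\ast\) maps to sections fixed by \(z\).

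Suppose that \(s>0\) and that \(u_\chi\in H^{-s}\) for every \(\chi\). Fix \(u=u_\chi\), and for \(t>0\) write
\[
\langle T\rangle_t=\ip{e^{-t\Delta/2}u}{Te^{-t\Delta/2}u},\qquad h(t)=\langle1\rangle_t.
\]
We use two elementary estimates for \(t\leq1\). First, consider a product of operators of total order \(m\geq0\) and of heat operators whose times add up to \(t\). Its matrix element between vectors of \(H^{-s}\) is \(O(t^{-s-m/2})\), since one of the times is comparable to \(t\). Second, by the formula
\[
[e^{-t\Delta},T]=-\int_0^te^{-(t-t')\Delta}[\Delta,T]e^{-t'\Delta}\dif t',
\]
moving a heat operator past a factor in some \(\OP^k\) produces an error that is smaller than this bound by a factor \(t^{1/2}\).

Since \(a_ju=0\) and \(zu=u\), these estimates and \eqref{ccr} give
\[
0=\ip u{i[e^{-t\Delta}M_j,a_j]u}=h(t)-2t\langle P_jM_j\rangle_t+O(t^{1/2-s}).
\]
Summing over \(j\), taking real parts and using \eqref{split}, we get
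\[
l\,h(t)=2t\langle\Delta z^2\rangle_t-2t\re\langle DQ\rangle_t+O(t^{1/4-s}).
\]
Now move \(z^2\) and \(Q\) onto \(u\). As \(z^2u=u\), the first term is \(-2th'(t)+O(t^{1/2-s})\). As \(Qu\in H^{-s}\), the second is \(O(t^{1/2-s})\). Hence
\[
(t^{l/2}h(t))'=O(t^{l/2-3/4-s}).
\]
If \(s\geq l/2+1/4\), integration from \(t\) to \(1\) yields \(h(t)=O(t^{1/4-s}(1+\abs{\log t}))\). Since \(\norm u_{-s'}^2\) is comparable to \(\int_0^1t^{s'-1}h(t)\dif t\) for \(s'>0\), we may then replace \(s\) by \(s-1/8\), for every \(\chi\). After finitely many steps we have \(s<l/2+1/4\), and the same integration gives \(h(t)=O(t^{-l/2})\) for \(t\leq1\).

Fix an integer \(m>l/2\). As \(h\) is decreasing, for \(0<\epsilon\leq1\) we have
\[
\norm{(1-i\epsilon D)^{-m}u}^2=\frac1{(m-1)!}\int_0^\infty t^{m-1}e^{-t}h(\epsilon^2t)\dif t\leq C\epsilon^{-l}.
\]
Let \(\psi\in C_c^\infty(\bR^l)\) be real with \(\psi(0)=1\). Then \(\psi(a/\epsilon)u=u\), so
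\[
\abs{\ip u\xi}\leq C\epsilon^{-l/2}\norm{(1+i\epsilon D)^m(\psi(a/\epsilon)\xi)}.
\]
Expand the right-hand side by \eqref{chain}. By Lemma~\ref{fibre}, for any \(\zeta\in\cE\) supported in \(\Omega\),
\[
\lim_{\epsilon\to0}\epsilon^{-l}\norm{(\partial^\beta\psi)(a/\epsilon)\zeta}^2=\norm{\partial^\beta\psi}_{L^2}^2\,\lambda_0(\abs\zeta^2).
\]
The term containing \(\xi_{k,\beta}\) carries the factor \(\epsilon^{k-\abs\beta}\). So only the terms with \(\abs\beta=k\) survive, and for these \(\abs{\xi_{k,\beta}}\leq C\abs\xi\). Thus \(\abs{\ip u\xi}^2\leq C\lambda_0(\abs\xi^2)\). Take the supremum over \(v\).
\end{proof}

\begin{lemma}\label{isolated}
There is a neighbourhood \(\Omega_3\subset\Omega_2\) of \(x_0\) with \(\lambda_0(\Omega_3\setminus\{x_0\})=0\).
\end{lemma}

\begin{proof}
By the last identity of \eqref{ccr}, there is an endomorphism \(B\) of \(E_{x_0}\) with \((Q\xi)(x_0)=B\xi(x_0)\) for all \(\xi\in\cE\). Take \(\chi\geq0\) even, of integral \(1\), and with support so small that \(B_\chi=\int\chi(t)e^{itB}\dif t\) is invertible. Then \(T=T_\chi\) satisfies \((T\xi)(x_0)=B_\chi\xi(x_0)\). It is self-adjoint and commutes with all functions of \(a\), so Lemma~\ref{fibre} gives
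\[
\lambda_0((\eta,T\xi))=\lambda_0((T\eta,\xi)),\qquad\xi,\eta\in\cE(\Omega_2).
\]

Choose \(\xi\in\cE(\Omega_2)\) with \(\xi(x_0)\neq0\), and choose \(f_m\in\cA\) with \(0\leq f_m\leq1=f_m(x_0)\) and supports shrinking to \(x_0\). The sequence \(f_m\xi\) is Cauchy in \(L^2(\lambda_0)\). By Lemma~\ref{fibresobolev}, \(T(f_m\xi)\) converges uniformly on \(F\) to a continuous section \(\zeta\) of \(\Pi E\), with \(\zeta(x_0)=B_\chi\xi(x_0)\neq0\). If \(\eta\in\cE(\Omega_2)\) vanishes at \(x_0\), then so does \(T\eta\), whence
\[
\lambda_0((\eta,\zeta))=\lim_m\lambda_0((T\eta,f_m\xi))=0.
\]
Choose \(\eta_0\in\cE(\Omega_2)\) with \(\eta_0(x_0)=\zeta(x_0)\), and choose \(\Omega_3\) so that \(\re(\eta_0,\zeta)>0\) on \(F\cap\Omega_3\). Taking \(\eta=f\eta_0\), with \(f\geq0\) supported in \(\Omega_3\setminus\{x_0\}\), gives \(\lambda_0(f)=0\).
\end{proof}

\subsection{The proof of Theorem~\ref{regular}}\label{ssec:transport}

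Put \(\Psi_t=e^{it_1M_1}\cdots e^{it_lM_l}\). By Lemma~\ref{speed}, there are a neighbourhood \(\Omega_4\) of \(x_0\) and a ball \(B\subset\bR^l\) about \(0\) such that \(\Psi_t\cE(\Omega_4)\subset\cE(\Omega_3)\) for \(t\in B\). Shrinking \(\Omega_4\), assume that \(a(\Omega_4)\subset B\). As \(z\) is the identity on \(\cE(\Omega_3)\), the relations \eqref{ccr} integrate to \(a_j\Psi_t\xi=\Psi_t(a_j-t_j)\xi\) for \(\xi\in\cE(\Omega_4)\). Hence \(\ip{\Psi_t\xi}{f(a)\Psi_t\eta}=\ip\xi{f(a-t)\eta}\) for polynomials \(f\). Comparing densities and using Lemma~\ref{isolated}, we find
\[
\lambda_t((\xi,\eta))=\lambda_0((\Psi_t\xi,\Psi_t\eta))=\lambda_0(\{x_0\})\,(\Psi_t\xi,\Psi_t\eta)(x_0),\qquad\xi,\eta\in\cE(\Omega_4).
\]
The right-hand side is a form of finite rank. Since \(\Pi\) vanishes nowhere near \(x_0\), we conclude that for every \(t\), the restriction of \(\lambda_t\) to \(\Omega_4\) has finite support.

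Suppose that \(r(x)>l\) for some \(x\in\Omega_4\). Then some vector field is non-zero at \(x\) but annihilates each \(a_j\) there, so some tuple \((a,b)\) of length \(l+1\) is independent near \(x\). Let \(0\leq f\in\cA\) be non-zero and supported close to \(x\). By Lemma~\ref{fibre}, \((a,b)_\ast(f\lambda)\) has a smooth density \(\rho(t,s)\not\equiv0\), and \(b_\ast(f\lambda_t)=\rho(t,s)\dif s\) for every \(t\). This is impossible for finitely supported measures \(f\lambda_t\). Hence \(r=l\) on \(\Omega_4\).

Since \(x_0\) was arbitrary, Theorem~\ref{criterion} applies. The form \(g_0\) now descends to \(T_{x_0}^\ast X\), where it has full rank. So \(\sigma(b)\) is invertible on \(S\) whenever \(\dif b(x_0)\neq0\). Since \(S\) was an arbitrary joint eigenspace, \(D\) is elliptic.\qed

\subsection{The proof of Theorem~\ref{main}}\label{ssec:end}

Proposition~\ref{orientable} and Theorem~\ref{regular} already prove Corollary~\ref{five}. Now restore the group, let \((\cA,H,D)\) be as in Theorem~\ref{main}, and let the bicharacter \(\Theta\) represent \(\theta\). By Proposition~\ref{deform}, the triple \((\cA_{-\Theta},H,D)\) has commutative algebra and satisfies the same conditions. It is therefore of the form \((C^\infty(X),L^2(X,E;\lambda),D_E)\), with the stated dimension and ellipticity.

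By the closed graph theorem, the given topology of \(\cA_{-\Theta}\) is the \(C^\infty\) topology. Strong smoothness then implies that \(G\) acts smoothly on \(X\), and hence on \(E=q(X\times V)\). The density \(\lambda\) is invariant because \(\tau\) is. Under (D) and (O), the orientation is invariant because the cycle was chosen invariant. Deforming by \(\Theta\) gives the required equivalence.

If (S) holds, then \(\cR\) is the whole endomorphism algebra of \(E\). By Lemma~\ref{central} and ellipticity, \(g\) is then an invariant Riemannian metric for which \(D_E\) is of Dirac type. (One can replace \(\lambda\) by the Riemannian density by rescaling the metric of \(E\).) Conversely, if \(D_E\) is of Dirac type, then \(\abs{D_E}\) has scalar principal symbol, so \(\delta\) preserves the pseudodifferential operators of order zero. This gives (S) for the commutative triple, and hence for its deformation.\qed

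\begin{remark}
Without (S), ellipticity cannot be improved to Dirac type (cf.~\cite[\S 12]{Con13}). The direct sum of the Dirac operators of two different flat metrics on \(\bT^2\) with the same area form satisfies every other condition of Definition~\ref{def}.
\end{remark}

\begin{remark}
It matters that the Hermitian metric is inherited from a free module. Let the algebra \(\cA\) of even smooth functions act on \(L^2(\bR/2\pi\bZ)\), with \(D=-i\partial_x\). This triple is regular and of order one, and \(\cE=\cA\oplus\cA\sin x\) is free, but the spectrum is an interval. Here the natural metric degenerates at the endpoints.
\end{remark}

\section{A singular example}\label{sec:example}

\subsection{The pinched torus}

Consider the lattice
\[
\Gamma=\{(m+n\sqrt2,\,m-n\sqrt2):m,n\in\bZ\}\subset\bR^2.
\]
Every non-zero \((\mu,\nu)\in\Gamma\) has \(\abs{\mu\nu}\geq1\). So an axis-parallel rectangle of area less than \(1\) contains at most one point of \(\Gamma\), and one of area \(A\) contains \(O(1+A)\) points. Let \(G\cong\bT^2\) be the quotient of \(\bR^2\) whose characters are \(e^{i(\mu y_1+\nu y_2)}\) for \((\mu,\nu)\in\Gamma\). It acts by translation on \(M=(\bR/\pi\bZ)\times G\), whose coordinates we write as \((x,y_1,y_2)\).

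Let \(\cA\subset C^\infty(M)\) be the closed subalgebra of sums \(f_0(x)+f_1(x,y)\), where \(f_1\) vanishes to infinite order on \(\{x=0\}\). Its spectrum is \(M\) with the torus \(\{x=0\}\) collapsed to a point. This is not a manifold: it is \(3\)-dimensional away from that point, and removing the point disconnects its small neighbourhoods.

Let \(H=L^2(M,\bC^2)\) for Lebesgue measure, let \(\gamma_1,\gamma_2,\gamma_3\) be the Pauli matrices, and put
\[
D=-i\bigl(\gamma_1\partial_x+w^{-1}\gamma_2\partial_{y_1}+w\gamma_3\partial_{y_2}\bigr),\qquad w=\sin^2x.
\]
This is an invariant symmetric operator on \(\cA^2\), with \([D,f]\in M_2(\cA)\) and \([D,f]^2\in\cA\) for \(f\in\cA\). In particular, order one holds.

\begin{proposition}\label{pinched}
The closure of \(D\) is self-adjoint with smooth domain \(\cA^2\), and it satisfies \textup{(D)} with \(p=3\). There is \(c>0\) such that \(\Tr_\omega(f\jD^{-3})=c\int_Mf\) for all \(f\in\cA\).
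\end{proposition}

\begin{proof}[Proof of Theorem~\ref{sharp}]
After multiplying the scalar product of \(H\) by \(c\), Proposition~\ref{pinched} gives the case \(\theta=0\). Deform by \(\theta\) and apply Proposition~\ref{deform}. An equivariant isomorphism \(\cA_\theta\cong C^\infty(X)_\theta\) would deform back to \(\cA\cong C^\infty(X)\), which is impossible.
\end{proof}

\subsection{The proof of Proposition~\ref{pinched}}

On the zero Fourier mode, \(D\) is \(-i\gamma_1\partial_x\) on the circle. On a non-zero mode it is
\[
D_{\mu\nu}=-i\gamma_1\partial_x+\mu w^{-1}\gamma_2+\nu w\gamma_3\quad\text{on }(0,\pi).
\]
For compactly supported \(u\) with \(u,u'\in L^2\), anticommutation gives
\begin{equation}\label{anti}
\mu\int w^{-1}\abs u^2=\re\ip{\gamma_2u}{D_{\mu\nu}u},\qquad\nu\int w\abs u^2=\re\ip{\gamma_3u}{D_{\mu\nu}u}.
\end{equation}

\subsubsection{Self-adjointness}

Let \(u\) and \(D_{\mu\nu}u\) lie in \(L^2\), and put \(\psi=w^{-j-1/2}e^{-\epsilon/\sin x}\), where \(j\geq0\) and \(0<\epsilon\leq\min(1,\abs\mu/4)\). Since \(\psi\) is flat at both endpoints, a cut-off argument allows us to apply \eqref{anti} to \(\psi u\), giving
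\[
\abs\mu\int\psi^2w^{-1}\abs u^2\leq\int\psi^2\abs u\abs{D_{\mu\nu}u}+\int\psi\abs{\psi'}\abs u^2.
\]
Where \(\sin x\leq\abs\mu/(8j+4)\), we have \(\abs{\psi'}\leq\frac12\abs\mu w^{-1}\psi\). Elsewhere \(w^{-1}\leq C_j\mu^{-2}\). Absorbing terms, using \(\abs\mu^{-1}\leq\abs\nu\), and letting \(\epsilon\to0\), we obtain
\begin{equation}\label{weight}
\norm{w^{-j-1}u}\leq C_j(1+\abs\nu)^{N_j}\bigl(\norm{w^{-j}D_{\mu\nu}u}+\norm u\bigr).
\end{equation}
For \(j=0\), this shows that \(w^{-1}u\) and \(u'\) lie in \(L^2\), so \(u\) vanishes at both endpoints. The maximal operator is therefore symmetric, so \(D_{\mu\nu}\) is essentially self-adjoint on \(C_c^\infty\), and \eqref{anti} holds on its domain. It follows that \(D\) is essentially self-adjoint on \(\cA^2\).

\subsubsection{Dimension}

Let \(\kappa\geq1\), and let \(K_{\mu\nu}\) be the spectral subspace of \(D_{\mu\nu}\) for \([-\kappa,\kappa]\). For a unit vector \(u\in K_{\mu\nu}\), both left-hand sides in \eqref{anti} are at most \(\kappa\) in absolute value. Hence \(\sup\abs u^2\leq\int\abs u\abs{u'}\leq3\kappa\), and at least half of the mass of \(u\) lies in
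\[
I_{\mu\nu}=\{x:\abs\mu\leq4\kappa w(x),\ \abs\nu\leq4\kappa/w(x)\}.
\]
For an orthonormal basis \((u_i)\) of \(K_{\mu\nu}\), it follows that
\begin{equation}\label{count}
\sum_i\abs{u_i(x)}^2\leq6\kappa,\qquad\dim K_{\mu\nu}\leq12\kappa\abs{I_{\mu\nu}}.
\end{equation}
For fixed \(x\), the condition \(x\in I_{\mu\nu}\) confines \((\mu,\nu)\) to a rectangle of area \(64\kappa^2\). So each \(x\) lies in \(O(\kappa^2)\) of the sets \(I_{\mu\nu}\), and \(D\) has \(O(\kappa^3)\) eigenvalues in \([-\kappa,\kappa]\). This is (D).

\subsubsection{Finiteness}

If \(K_{\mu\nu}\neq0\), then \(\abs\mu\leq4\kappa\), and \eqref{count} gives \(1\leq C\kappa(\kappa/\abs\nu)^{1/2}\), that is, \(\abs\nu\leq C^2\kappa^3\). Hence the Fourier modes \(u_{\mu\nu}\) of any \(u\in\bigcap_k\Dom D^k\) decay rapidly in \((\mu,\nu)\), in every norm \(\norm\cdot_s\). By iterating \eqref{weight}, so does each \(\norm{w^{-j}D_{\mu\nu}^ku_{\mu\nu}}\). Expressing \(\partial_x\) in terms of \(D_{\mu\nu}\), so does each \(\norm{w^{-j}\partial_x^ku_{\mu\nu}}\). The non-zero modes therefore sum to a smooth function that is flat on \(\{x=0\}\), and the zero mode is smooth on the circle. Thus the smooth domain is \(\cA^2\).

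\subsubsection{Absolute continuity}

Let \(\Pi_\kappa\) be the spectral projection of \(D\) for \([-\kappa,\kappa]\). Away from \(\{x=0\}\), the operator \(D\) is of Dirac type for the metric \(\dif x^2+w^2\dif y_1^2+w^{-2}\dif y_2^2\), whose volume is Lebesgue measure. Let \(f\geq0\) be smooth and supported away from \(\{x=0\}\). By finite propagation speed, \(\Tr(fe^{-tD^2})\) changes by \(O(t^\infty)\) if we replace \(w\) by a positive smooth function that agrees with it near \(\supp f\). The heat asymptotics on the closed manifold \(M\) and Karamata's theorem then give
\begin{equation}\label{weyl}
\lim_{\kappa\to\infty}\kappa^{-3}\Tr(f\Pi_\kappa)=c\int_Mf
\end{equation}
for a universal constant \(c>0\).

It remains to exclude concentration at the singular point. Consider the trace of \(\Pi_\kappa\) over \(\{\sin x<\epsilon\}\), and let \(A\geq1\). There are \(O(A\kappa^2)\) modes with \(\abs\mu\leq4\kappa\) and \(\abs\nu\leq A\kappa\), and each contributes \(O(\epsilon\kappa)\). For the other contributing modes, \(I_{\mu\nu}\subset\{w\leq4/A\}\), so by \eqref{count} their total dimension is \(O(A^{-1/2}\kappa^3)\). With \(A=\epsilon^{-2/3}\), the trace is \(O(\epsilon^{1/3}\kappa^3)\). Hence \eqref{weyl} holds for all \(f\in\cA\).

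Let \((\xi_i)\) be an orthonormal eigenbasis of \(D\), ordered by increasing \(\abs D\). Partial summation of \eqref{weyl} gives
\[
\lim_{N\to\infty}\frac1{\log N}\sum_{i\leq N}\ip{\xi_i}{f\jD^{-3}\xi_i}=c\int_Mf.
\]
By the expectation value formula for Dixmier traces~\cite{LSZ}, the left-hand side is \(\Tr_\omega(f\jD^{-3})\).\qed

\end{document}
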